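\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CP}{\mathbf C P^1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\pvec}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Genus-3 pencils by regluing the four-torus]{Genus-3 pencils on torus bundles by regluing the four-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang recently constructed genus-3 Lefschetz pencils whose total spaces are homeomorphic to certain torus bundles over the torus without sections. We give a short, elementary proof of a stronger statement: every bundle $M(T,I;m,n)$ with $T\in\SL(2,\Z)$ carries such a pencil in its standard smooth structure. The product of two elliptic functions defines a pencil on the four-torus. We cut along a three-torus and reglue by a diffeomorphism that preserves this product.
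\end{abstract}

\maketitle

\section*{Introduction}
Orientable torus bundles over the torus are the basic examples of \textit{symplectic Calabi-Yau surfaces} (SCYs) with $b_1>0$. By theorems of Li and Bauer, every minimal SCY with $b_1>0$ has the same rational homology as one of them \cite{li}, \cite{li2}, \cite{bauer}. Lefschetz pencils of genus 3 with four base points have been used both to study these bundles and to look for other examples.

Smith found such a pencil on $T^4$ and observed that it can be modified to give one on any torus bundle with a section \cite{smith}. Baykur obtained a large family of genus-3 pencils on SCYs from relations in mapping class groups \cite{baykur}. Hamada and Hayano computed the monodromy of Smith's pencil, and wrote down factorizations that realize each bundle with a section up to homeomorphism \cite{hh}.

Bundles without sections were reached by Huang \cite{huang}. His main family (\cite{huang}, Theorem 5.1) is indexed by matrices in $\SL(2,\Z)$. He combines two lifts of Matsumoto's genus-2 relation, computes the fundamental group from the twelve vanishing cycles, and uses the Euler characteristic and signature to see that the total space is a minimal SCY. A rigidity theorem of Friedl and Vidussi \cite{fv} then gives the homeomorphism type.

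Here we build the pencil on the bundle itself, so that there is no unknown manifold to recognize. We show that \emph{the mapping torus of any $A\in\SL(3,\Z)$ with eigenvalue $1$ admits a genus-3 Lefschetz pencil with four base points} (Theorem \ref{thm:main}). This covers all the bundles $M(T,I;m,n)$ with $T\in\SL(2,\Z)$, and gives Huang's theorem with diffeomorphism in place of homeomorphism (Theorem \ref{thm:huang}). The proof comes down to the formula $f=uv$ and three $3\times3$ matrices. It needs no vanishing cycles, no signature computation, and no classification theorem for 4-manifolds.

Several of the ideas are borrowed. The plan of modifying a pencil on $T^4$ is Smith's. Our starting pencil is classical: it is the linear system of a $(1,2)$-polarization \cite{barth}, of the kind called special in \cite{pp}. The regluing is a geometric form of partial conjugation, an operation that Auroux related to Luttinger surgery \cite{auroux}. Partial conjugation by mapping classes of two-holed tori is how Baykur generates his family, and it is also used in \cite{huang}. Our contribution is to see this operation as taking place along a fiber of $T^4\to S^1$, which makes the resulting smooth manifold evident.

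\section*{AI Statement}
This paper, including its proofs, was written by an AI model. No step relies on a computer calculation.

\section{Torus bundles over tori}
A matrix $A\in\SL(3,\Z)$ acts on $T^3=\R^3/\Z^3$, and we denote its mapping torus by
\[
	X_A=T^3\times[0,1]\,/\,(\xi,1)\sim(A\xi,0).
\]
Matrices that are conjugate in $\GL(3,\Z)$ have diffeomorphic mapping tori.

For $T\in\SL(2,\Z)$ and $m,n\in\Z$, consider the block matrix
\begin{equation}
\label{eq:upper}
	A=\begin{pmatrix} T & \binom{m}{n}\\ 0 & 1\end{pmatrix}.
\end{equation}
It preserves the last coordinate $\theta$ of $T^3$. Together with the coordinate $t\in[0,1]$, this gives a torus bundle $(\theta,t):X_A\to T^2$ with monodromy $(T,I)$. When $m=n=0$ it has the zero section. In general the gluing is twisted by the loop of fiber translations $\theta\mapsto\theta\binom mn$, so the obstruction class is $(m,n)$. This is the bundle that Sakamoto and Fukuhara \cite{sf} call $M(T,I;m,n)$. (To match \cite{huang}, Proposition 3.1, conjugate $A$ by $(-T)\oplus 1$, which does not change the bundle.)

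We will use the standard criterion for a section; compare \cite{huang}, Proposition 1.2.

\begin{lem}
\label{lem:section}
$M(T,I;m,n)$ has a section if and only if $\binom mn\in(T-I)\Z^2$.
\end{lem}
\begin{proof}
The condition says that $A$ fixes a vector $(w,1)$ with $w\in\Z^2$. Given such a vector, $(\theta,t)\mapsto(\theta w,\theta,t)$ is a section. Conversely, a section lifts the two generators of $\pi_1T^2$ to commuting elements of $\pi_1X_A=\Z^3\rtimes\Z$. The lift of the $\theta$-circle is a vector $(w,1)\in\Z^3$, and the other lift acts on $\Z^3$ by conjugation as $A^{\pm1}$. Hence $A$ fixes $(w,1)$.
\end{proof}

\section{A genus-3 pencil on the four-torus}
A \textit{Lefschetz pencil} on a closed oriented 4-manifold is a smooth map to $\CP$, defined away from a nonempty finite set of base points, which in orientation-preserving complex charts has the form $z_1/z_2$ at each base point and $z_1z_2$ (equivalently, $z_1^2+z_2^2$) at each critical point. Its \textit{genus} is that of the closure of a regular fiber. We allow two critical points to share a fiber. They can always be separated by adding a small bump function that is constant near one of them.

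For $R>1$, let $E_R$ be the compact Riemann surface of
\[
	\eta^2=(u^2-R^2)(u^2-R^{-2}).
\]
It is a torus, and $u:E_R\to\CP$ is a double cover branched over $\pm R^{\pm1}$. The involution $\tau(u,\eta)=(-u,-\eta)$ exchanges the two points $\eta=\pm1$ over $0$ and the two points $\eta/u^2=\pm1$ over $\infty$. So $\tau$ is free, and $E_R/\tau$ is again a torus.

\begin{lem}
\label{lem:annulus}
There is a $\tau$-invariant open set $U\subset E_R$ that $u$ maps biholomorphically onto the annulus $R^{-1}<|u|<R$. If $\gamma\subset U$ is the circle $|u|=1$, then $E_R$ is diffeomorphic to $\gamma\times S^1$, with $\gamma$ as a slice and with $\tau$ acting on the first factor only.
\end{lem}
\begin{proof}
Over the annulus, the cover splits into the two sheets
\[
	\eta=\pm iRu\sqrt{1-u^2/R^2}\,\sqrt{1-1/(Ru)^2},
\]
where we take principal square roots. These functions are odd in $u$, so both sheets are $\tau$-invariant. Let $U$ be one of them.

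The parts $|u|<1$ and $|u|>1$ of $E_R$ are connected, since both contain ramification points, and they are joined through the other sheet. Thus $\gamma$ is nonseparating, so $\gamma/\tau$ is too, and $E_R/\tau\cong(\gamma/\tau)\times S^1$. The double cover $E_R\to E_R/\tau$ is nontrivial over the first factor. After changing the identification by a Dehn twist about $\gamma/\tau$ if necessary, it is trivial over the second factor, and then it is the cover $\gamma\times S^1\to(\gamma/\tau)\times S^1$.
\end{proof}

From now on, $u$ denotes the function above on $E_2$, and $v$ denotes the same function on $E_4$. Both change sign under $\tau$. Letting $\tau$ act diagonally, we may therefore define
\[
	X=(E_2\times E_4)/\tau,\qquad f=uv.
\]
We will see in the next section that the complex surface $X$ is a four-torus.

\begin{prop}
\label{prop:pencil}
The function $f$ is a genus-3 Lefschetz pencil on $X$ with four base points.
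\end{prop}
\begin{proof}
We work on the double cover $E_2\times E_4$. Each of $u,v$ has two simple zeros and two simple poles.

If both $u$ and $v$ take values in $\{0,\infty\}$, then $u^{\pm1},v^{\pm1}$ are local coordinates $z_1,z_2$. At the eight points with $\{u,v\}=\{0,\infty\}$ we have $f^{\pm1}=z_1/z_2$, and these give four base points in $X$. At the other eight we have $f^{\pm1}=z_1z_2$. If just one of $u,v$ is $0$ or $\infty$, then $f^{\pm1}$ is a coordinate times a nonvanishing function, so $f$ is regular. Everywhere else $\log f=\log u+\log v$. This is critical only when $u$ and $v$ are both ramified, and there $\log f=\text{const}+z_1^2+z_2^2$. So $f$ is a Lefschetz pencil.

For generic $\lambda$, the closure of the fiber $uv=\lambda$ is a double cover of $E_2$, branched at the eight points where $\lambda/u$ is a branch value of $v$. It is therefore connected, with Euler characteristic $-8$. Its quotient by $\tau$ has Euler characteristic $-4$, hence genus 3.
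\end{proof}

\section{Regluing along a three-torus}
Let $S=E_2/\tau$, and let $\pi:X\to S$ be the projection. The function $|u|$ descends to the torus $S$. Put
\[
	\Sigma=\{1/3\le|u|\le3\}\subset S.
\]
In $E_2$, each of the sets $|u|<1/3$ and $|u|>3$ consists of two disks exchanged by $\tau$. Hence $\Sigma$ is the complement of two open disks $D_0$ and $D_\infty$, centered at the zero and the pole of $|u|$.

Choose a smooth function $\rho:S\to(1/4,4)$ that equals $1/|u|$ on $\Sigma$. With $\gamma\subset U\subset E_4$ as in Lemma \ref{lem:annulus}, we will cut $X$ along
\[
	Y=\{|v|=\rho\circ\pi\}\subset(E_2\times U)/\tau.
\]
Rotating the coordinate $v$ on $U$ makes $\pi:Y\to S$ a principal circle bundle. Note that $Y$ contains no base points.

\begin{lem}
\label{lem:Y}
The hypersurface $Y$ has the following properties.
\begin{enumerate}
\item $X$ is diffeomorphic to $Y\times S^1$, with $Y$ as a slice.
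\item The circle bundle $Y\to S$ is trivial, so $Y\cong T^3$.
\item The map $(\pi,f):Y|_\Sigma\to\Sigma\times S^1$ is an isomorphism of principal circle bundles.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem:annulus} gives $X\cong\big((E_2\times\gamma)/\tau\big)\times S^1$. Replacing $\rho$ by $\rho^t$ for $0\le t\le1$ gives an isotopy from the slice $(E_2\times\gamma)/\tau$ to $Y$, which proves (1). The pullback of $Y$ to $E_2$ is trivialized by $v/|v|$, so twice the Euler number of $Y$ is zero, which proves (2). For (3), observe that $f$ commutes with the circle action and that $|f|=|u|\rho=1$ on $Y|_\Sigma$.
\end{proof}

Let $\phi$ be a diffeomorphism of $S$ supported in the interior of $\Sigma$. Using (3), lift it to an orientation-preserving diffeomorphism $\Phi$ of $Y$ by
\[
	\Phi=\phi\times\id\ \text{ on }Y|_\Sigma=\Sigma\times S^1,\qquad \Phi=\id\ \text{ elsewhere}.
\]
Then $f\circ\Phi=f$ on $Y$. Write $\Phi_*$ for the induced automorphism of $H_1(Y)\cong\Z^3$. The assignment $\phi\mapsto\Phi_*$ is a homomorphism.

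\begin{prop}
\label{prop:reglue}
The mapping torus $X_{\Phi_*}$ admits a genus-3 Lefschetz pencil with four base points.
\end{prop}
\begin{proof}
Cut $X$ along $Y$ and reglue by $\Phi$. Multiplying $v$ by real numbers $t$ near $1$ identifies a neighborhood of $Y$ with $Y\times(1-\epsilon,1+\epsilon)$, and there $f(y,t)=tf(y)$. So $\Phi\times\id$ preserves $f$ on this whole neighborhood, and $f$ induces a smooth map on the reglued manifold with the same local models as before. It is thus a Lefschetz pencil with four base points. A fiber $f=\lambda$ with $|\lambda|\ne1$ misses $Y|_\Sigma$ and is not affected by the regluing, so the genus is still 3.

By Lemma \ref{lem:Y}(1), the reglued manifold is the mapping torus of $\Phi$. Since $\Phi$ commutes with the circle action, in a trivialization $Y\cong S\times S^1$ it has the form $(z,\zeta)\mapsto(\phi(z),h(z)\zeta)$ for some $h:S\to S^1$. On $S\cong T^2$, the diffeomorphism $\phi$ is isotopic to a linear one, and $h$ is homotopic to a homomorphism. Hence $\Phi$ is isotopic to a linear automorphism of $T^3$, which must be $\Phi_*$.
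\end{proof}

It remains to see which matrices occur. Let $e\in H_1(Y)$ be the class of the circle fiber. For an oriented simple closed curve $c\subset\Sigma$, let $\hat c\in H_1(Y)$ be the class of its lift $c\times\{1\}$, on which $f=1$. Choose curves $a,b$ in the interior of $\Sigma$ that meet once, with $a\cdot b=1$. Then $\hat a,\hat b,e$ is a basis of $H_1(Y)$.

\begin{lem}
\label{lem:matrices}
In this basis, every integer matrix of the form
\begin{equation}
\label{eq:lower}
	\begin{pmatrix} * & * & 0\\ * & * & 0\\ * & * & 1\end{pmatrix}
\end{equation}
with determinant $1$ equals $\Phi_*$ for some $\phi$.
\end{lem}
\begin{proof}
Let $a'$ be a parallel copy of $a$ in the interior of $\Sigma$, chosen so that $a$ and $a'$ bound an annulus in $S$ that contains $D_0$ but not $D_\infty$. Then $a'-a$ is homologous in $\Sigma$ to $\pm\partial D_0$. Lifting the closed disk $\overline D_0$ to $E_2$, we can use $(u,v/|v|)$ as coordinates on the solid torus $Y|_{\overline D_0}$. The lift of $\partial D_0$ is the curve $v=1/u$, which runs once around this solid torus. Therefore
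\[
	\hat a'=\hat a\pm e.
\]

If $\phi$ is a Dehn twist about $c$, then $\Phi$ adds a copy of $\pm\hat c$ to a loop each time the loop crosses the torus $c\times S^1$. With the appropriate direction of twisting, this says that $\Phi_*(\xi)=\xi+(c\cdot\pi_*\xi)\,\hat c$. For $c=a,b,a'$ we obtain
\[
	L_a=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\quad
	L_b=\begin{pmatrix}1&0&0\\-1&1&0\\0&0&1\end{pmatrix},\quad
	L_{a'}=\begin{pmatrix}1&1&0\\0&1&0\\0&\pm1&1\end{pmatrix}.
\]
The first two generate $\SL(2,\Z)\oplus1$. The matrix $L_a^{-1}L_{a'}$ has upper left block $I$ and last row $(0,\pm1,1)$, so its conjugates under $\SL(2,\Z)\oplus1$ generate all the matrices (\ref{eq:lower}) with upper left block $I$. These two subgroups together generate the whole group in the statement.
\end{proof}

\begin{thm}
\label{thm:main}
If $A\in\SL(3,\Z)$ has $1$ as an eigenvalue, then $X_A$ admits a genus-3 Lefschetz pencil with four base points. In particular, so does $M(T,I;m,n)$ for all $T\in\SL(2,\Z)$ and $m,n\in\Z$.
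\end{thm}
\begin{proof}
The matrix $A$ fixes a primitive vector of $\Z^3$. In a basis that ends with this vector, $A$ has the form (\ref{eq:lower}). Now apply Lemma \ref{lem:matrices} and Proposition \ref{prop:reglue}. The last statement follows because the matrix (\ref{eq:upper}) has eigenvalue $1$.
\end{proof}

\section{Genus-3 pencils on bundles without sections}
Theorem \ref{thm:main} puts no condition on $(m,n)$, so Lemma \ref{lem:section} already gives many pencils on bundles without sections. To recover Huang's theorem as he states it, we only have to check that his matrices lie in $\SL(2,\Z)$ and decide which of his bundles have sections. The arithmetic below is a condensed version of that in \cite{huang}, Section 5.

Let $\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\SL(2,\Z)$ with $(p,r)\ne(-1,0)$. Put $d=\gcd(r,p+1)$, and choose $x,y\in\Z$ with $x(p+1)+yr=d$. Reducing $ps-qr=1$ modulo $d$ gives $s\equiv-1$, so $k=(p+s+2)/d$ is an integer. Huang's bundle is $M(T,I;m,n)$ with
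\begin{equation}
\label{eq:data}
\begin{gathered}
	m=y(x-d)+x(qx+sy),\qquad n=d-x,\\
	T=\begin{pmatrix}\frac{p+1}{d}(x-d)-\frac rd(qx+sy) & km\\[2pt] \frac rd & 1-kx\end{pmatrix}.
\end{gathered}
\end{equation}
From $rq=ps-1$ and $ry=d-x(p+1)$ we get $r(qx+sy)=sn-x$. Using also $n+x=d$, we find
\begin{align*}
	d\,T_{11}&=-(p+1)n-(sn-x)=d(1-kn),\\
	rm&=-n\big(d-x(p+1)\big)+x(sn-x)=d(knx-d).
\end{align*}
Thus
\[
	T-I=\begin{pmatrix}-kn & km\\ r/d & -kx\end{pmatrix},\qquad \frac rd\,m=knx-d.
\]
So $T-I$ has trace $-kd$ and determinant $kd$, and $\det T=1-kd+kd=1$.

If $k=0$, then the first row of $T-I$ vanishes, while $m\ne0$ because $rm=-d^2$. Hence $\binom mn\notin(T-I)\Z^2$. If $k\ne0$, then $T-I$ is invertible over the rationals, and
\[
	(T-I)\pvec{-m}{1/k-n}=\pvec mn.
\]
Hence $\binom mn\in(T-I)\Z^2$ exactly when $k=\pm1$, that is, when $kd$ divides $d$. With Theorem \ref{thm:main} and Lemma \ref{lem:section}, this proves the smooth version of \cite{huang}, Theorem 5.1:

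\begin{thm}
\label{thm:huang}
For $T,m,n$ as in (\ref{eq:data}), there is a genus-3 Lefschetz pencil with four base points whose total space is diffeomorphic to $M(T,I;m,n)$. This bundle admits a section exactly when $p+s+2$ is a nonzero divisor of $d$.
\end{thm}

\begin{rmk}
The other bundles realized in \cite{huang} (in Theorem 4.1, Proposition 6.1 and Section 7 there) are also of the form $M(T,I;m,n)$ with $T\in\SL(2,\Z)$, so Theorem \ref{thm:main} gives pencils on them as well. We do not claim that our pencils are isomorphic to those defined by the explicit factorizations in \cite{baykur}, \cite{hh} or \cite{huang}, and we do not determine the smooth types of those total spaces.
\end{rmk}

\end{document}
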